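# Sliced Quantum Assembly Language

Claude

*Autonomous unpublished manuscript*

## 1 Background

Open QASM 2.0 [1] describes a circuit by a hierarchy of gate subroutines over the basis CNOT + U(2). OpenQASM 3 [2] adds gate modifiers, classical control flow, and timing. A short program in either language can stand for an exponentially long circuit, yet circuit optimizers such as [3] work on the unrolled gate list. Several projects keep the program structure during compilation, including ScaffCC [4], QIRO [5], and the relational analyses of [6]. Guo and Ying [7] find all cancellations between the iterations of a loop, under conditions on that loop. We know of no efficient method that is guaranteed to do as well as unrolling on an arbitrary hierarchy. Rovara et al. [8] survey the position in 2026 and pose compilation without unrolling as a challenge.

This document gives a language and a compiler with that guarantee. The language, Sliced QASM, contains Open QASM 2.0 and adds inverses, powers, and causal slices of subroutines. The compiler runs in time polynomial in the program size, for any number of qubits, and returns ordinary Open QASM 2.0. Its output is *exactly optimal* among all circuits obtainable from the unrolled program by commuting, merging, and cancelling gates. A randomized variant also uses every one-qubit identity and attains the least CNOT count. The compiler visits each subroutine once, and its work has four parts.

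**Matching.** For two consecutive optimized calls, it finds the largest part at the end of the first that undoes a part at the start of the second. This part may be exponentially long and may reach a different depth on each qubit.

**Slicing.** It removes the matched parts. Copying the affected subroutines could multiply the program size at every step. We show that a cut passes through only polynomially many calls, and that every other call keeps or loses whole connected components. This property survives further cuts, so the growth is additive.

**Joining.** It merges one layer of gates at the seam, after which nothing more cancels.

**Emission.** Finally, it prints one gate definition for each connected component of each subroutine.

The closest mathematical work concerns straight-line programs (SLPs), which are grammars that generate a single word. Lohrey and Schleimer [9] reduce SLP-compressed words in a *fixed* right-angled Artin group in polynomial time. Haubold, Lohrey, and Mathissen [10] extend this to a fixed graph product. For circuits, these results correspond to a constant number of qubits. Whether polynomial time is possible when the commutation graph is part of the input was asked in [9] and is still listed as open in [11]. We answer that question affirmatively.

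Optimality here is relative to stated rewrite rules, not to all circuits with the same unitary. The language omits the run-time loops and the `ctrl` modifier of OpenQASM 3. We report no implementation.

Section 2 defines the language and states the theorems. Section 3 gives examples and two hardness results. The appendices contain the grammar and the proofs of the theorems.

## 2 Language

Every Open QASM 2.0 statement keeps its meaning, and global phases are ignored. In particular, `measure`, `reset`, and `if` occur only outside gate bodies.

A program is read relative to a fixed *library*, a finite list of gate families. Each family is a group of unitaries on at most $k$ qubits, where $k\ge2$ is a constant. Examples are the $z$-rotations and the group $\{I,\mathrm{CNOT}\}$. An *active site* is a family together with a tuple of distinct qubits. Tuples may be identified under permutations that fix every gate of the family. A *letter* is a site together with an element of its group. The library says how to read `U`, `CX`, and any designated header gates as sequences of letters.

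The library also declares certain pairs of distinct sites *independent*. Independence depends only on the families and on how the tuples overlap. It holds for disjoint tuples, and it may hold only if all gates on the two sites commute. All other pairs, including a site paired with itself, are *dependent*.

Barriers, opaque gates of arity at most $k$, measurements, resets, and conditional statements are letters on *inert* sites. An inert site is dependent on exactly the sites with which it shares a qubit or classical register. A conditional statement is one letter, and the gate it calls is compiled separately. A wide barrier is read as a chain of two-qubit barriers running up its argument list and back down. The chain orders the other operations just as the wide barrier does.

The *expansion* of a statement is the word of letters obtained by unrolling it. Words and products are written in time order. An *ideal* of a word is a set $I$ of positions that contains every earlier position dependent on one of its members. Thus an ideal is a part of the circuit that can be run first.

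Table 1 lists the new statements, which may be nested and used in gate bodies. The first two come from OpenQASM 3.

**Table 1.** Additional statements. The gate `g` has expansion $w$.

| Statement | Expansion | Example |
|---|---|---|
| `inv @ g qargs;` | $w$ reversed, with active letters inverted | `inv @ g a,b;` |
| `pow(N) @ g qargs;` | $w$ repeated $N$ times | `pow(1000000) @ g a,b;` |
| `head(positions) @ g qargs;` | The smallest ideal of $w$ containing the positions | `head(7,90) @ g a,b;` |
| `tail(positions) @ g qargs;` | The complement of that ideal | `tail(7,90) @ g a,b;` |

The *size* $L$ of a program is its length after two routine steps. Register-wide statements are written out, and each parameterized gate is copied once for each distinct tuple of parameter values that reaches it, as in [4]. Section 3.6 shows why these copies must be counted. We do not unroll powers or calls. Nor do we copy gates for different qubit arguments, which can arrive in exponentially many orders. The expansion can have $2^{\Omega(L)}$ letters. With at most $n$ qubits in any scope, the number of sites in a scope is bounded by some $s=O(Ln^k)$.

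**Theorem 1.** *Every Sliced QASM program can be translated, in deterministic time polynomial in $L$, to an Open QASM 2.0 program with the same expansion up to exchanges of adjacent independent letters.*

Call two words *R-equivalent* if they are connected by these rules, each used in either direction:

- **R1.** Exchange adjacent letters on independent sites.
- **R2.** Replace adjacent letters on one active site by their product.
- **R3.** Delete an identity letter on an active site.

A *cost* is a nonnegative function of letters with $\operatorname{cost}(a,gh)\le\operatorname{cost}(a,g)+\operatorname{cost}(a,h)$ on every active site $a$. The cost of a word is the sum over its letters. Gate count, CNOT count, and the number of non-Clifford rotations are all costs.

A library is *effective* if a product of input gates of one family and their inverses, given by an SLP, can be tested for identity and printed as a statement in polynomial time. Section 3.1 gives an effective library for the standard header.

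**Theorem 2.** *Fix an effective library. In deterministic time polynomial in $L$, a Sliced QASM program can be compiled to an Open QASM 2.0 program whose expansion is R-equivalent to the original and minimizes every cost simultaneously over all R-equivalent words. If the source has no `head` or `tail`, the output has $O(s^2L^2)$ statements. R-equivalence of two gates is also decidable in polynomial time.*

On the built-in basis we can combine commutation with unrestricted fusion of one-qubit gates. Write each CNOT as a controlled-$Z$ gate (CZ) between two Hadamard gates on its target. Call two circuits *C-equivalent* if they are connected by these rules, again used in either direction:

- **C1.** Replace consecutive one-qubit gates on a qubit by any sequence with the same product.
- **C2.** Exchange adjacent operations that share no qubit or register.
- **C3.** Exchange the arguments of a CZ, or move a CZ past another CZ or a diagonal one-qubit gate.
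- **C4.** Delete two adjacent CZ gates on the same pair.

These rules imply, for instance, that $z$-rotations pass through controls, that $x$-rotations pass through targets, and that Hadamard gates reverse a CNOT. They do not include moving $X$ through a control.

**Theorem 3.** *Consider an Open QASM 2.0 program, possibly with `inv` and `pow`, whose `U` angles lie in $\mathbb Q+\frac{\pi}{q}\mathbb Z$ for a positive integer $q$. A randomized algorithm running in time polynomial in $L$, $q$, and $\log(1/\epsilon)$ outputs an Open QASM 2.0 program. With probability at least $1-\epsilon$, its expansion is C-equivalent to the original and has the fewest CNOT gates of any C-equivalent circuit.*

In Theorem 3, fused one-qubit gates are printed exactly, as one-qubit subroutines. We make no claim about the number of `U` statements inside them. The three theorems are proved in Appendix B.

## 3 Examples

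### 3.1 Standard header

For `qelib1.inc`, take the circle groups `rx`, `ry`, `rz`, and `cu1`, and the two-element groups generated by `h`, `cx`, and `ccx`. Read `x`, `y`, `z`, `s`, `t`, `u1`, `cz`, and their inverses as members of these families. Read $U(\theta,\phi,\lambda)$ as `rz(λ)`, `ry(θ)`, `rz(φ)`, and expand the other header gates. Declare distinct sites independent whenever all their gates commute.

This library is effective for angles in $\mathbb Q+\pi\mathbb Q$. A product in a circle group is a sum $r+r'\pi$ of polynomial bit length. It is trivial exactly when $r=0$ and $r'$ is an even integer.

### 3.2 Partial uncomputation

This example shows cancellation that does not respect subroutine boundaries. Here $K\le N$ stand for integer literals.

```
gate step a,b { cx a,b; t b; h b; }
gate both a,b,c,d { step a,b; step c,d; }
gate back a,b { tdg b; cx a,b; h b; }
qreg q[4];
pow(N) @ both q[0],q[1],q[2],q[3];
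h q[1];
pow(K) @ back q[0],q[1];
h q[1];
```

Under R1–R3, neither loop can be shortened on its own. The last three statements undo $K$ steps on the first pair of qubits, which removes half of each of the last $K$ calls to `both`. Theorem 2 lowers the gate count from $6N+3K+2$ to $6N-3K$ in time polynomial in $\log N$.

### 3.3 Echo in a different basis

```
gate fwd a,b { h b; cx a,b; h b; t a; h a; }
gate rev a,b { tdg a; cx b,a; h a; }
qreg q[2];
pow(N) @ fwd q[0],q[1];
t q[0];
pow(N) @ rev q[0],q[1];
```

The two loops use CNOT gates of opposite direction. Under C1–C4, `fwd` is $\mathrm{CZ}\,T\,H$ and `rev` is $T^\dagger H\,\mathrm{CZ}$, with all one-qubit gates on `a`. Hence `fwd`, $T$, `rev` reduces to $T$ by fusion, commutation, and cancellation. Each such reduction exposes the next. Theorem 3 removes all $2N$ CNOT gates in time polynomial in $\log N$.

### 3.4 Light cones and fault insertion

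Use a library in which only disjoint sites are independent. Then `head(p) @ g` is the backward light cone of operation $p$. If that operation acts on `q[0]`, the following statements insert a bit flip directly after it, however deeply it is nested.

```
head(p) @ g q[0],q[1],q[2];
x q[0];
tail(p) @ g q[0],q[1],q[2];
```

By Theorem 1, polynomially many successive edits of this kind still give an Open QASM 2.0 program of polynomial size.

### 3.5 Graph products

The graph product of groups $G_a$ is their free product modulo commutation of $G_a$ with $G_b$ for all independent $a,b$. It is a right-angled Artin group when every $G_a$ is $\mathbb Z$.

**Corollary 4.** *Given a finite graph and an SLP over the generators of its right-angled Artin group and their inverses, one can decide in deterministic polynomial time whether the SLP represents the identity. The same holds for graph products, given an oracle for this problem in the vertex groups.*

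*Proof.* The proof of Theorem 2 uses only the dependence graph and identity tests in the vertex groups. Run it with the vertices as sites and with no renaming. The element is trivial exactly when the resulting word is empty. ∎

### 3.6 Two limits

The optimal gate count can be read from the output of Theorem 2 in polynomial time. Two natural strengthenings make this count hard to compute.

**Proposition 5.** *If the parameter copies are not counted in the input size, computing the optimal gate count under R1–R3 is #P-hard.*

*Proof.* Take a subset-sum instance with integers $w_1,\dots,w_m$ and target $T$. Let $g_0(\theta)$ apply `rz(θ)` and then a barrier. Let $g_j(\theta)$ call $g_{j-1}(\theta)$ and $g_{j-1}(\theta+w_j)$. Then $g_m(-T)$ contains one isolated rotation for each subset. An integer angle is trivial only when it is zero. The optimal number of rotations is therefore $2^m$ minus the number of solutions. ∎

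Phase folding [3,6] merges $z$-rotations that act on the same parity of the input bits.

**Proposition 6.** *Computing the number of rotations left by complete phase folding is NP-hard, even for parameter-free subroutines over `cx` and `rz(1)`.*

*Proof.* Take an exact-cover instance with sets $S_1,\dots,S_m$. Use a qubit $(e,t)$ for each element $e$ and each $t\in\mathbb Z_{m+1}$. Let $g_0$ compute the parity of all qubits $(e,0)$, apply `rz(1)`, and uncompute. Let $g_j$ call $g_{j-1}$ twice, the second time with $(e,t)$ replaced by $(e,t+1)$ for $e\in S_j$.

For each subfamily of the sets, $g_m$ rotates the parity of the qubits $(e,t_e)$, where $t_e$ counts the chosen sets containing $e$. Merged angles are positive integers, so one rotation survives per distinct parity. Appending a rotation on the parity of the qubits $(e,1)$ leaves the count unchanged exactly when an exact cover exists. ∎

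## 4 Acknowledgements

The base language is due to Cross, Bishop, Smolin, and Gambetta [1]. Bottom-up reduction by cancelling a greatest common prefix, comparison through projections, and the merging step behind Lemma 6 follow [9,10]. Hagenah [12] eliminated cuts from SLPs for ordinary strings. Aytac and Husain [13] earlier applied Coxeter groups to circuit reduction. To our knowledge, the additive slicing bound of Lemma 3 and the compressed treatment of fusion in Section B.4 are new.

## Appendix A: Sliced QASM Grammar

Add these productions to the grammar of [1].

```
<uop>      ::= <modifier> @ <uop>
<modifier> ::= inv | pow ( <nninteger> )
             | head ( <poslist> ) | tail ( <poslist> )
<poslist>  ::= <nninteger> | <poslist> , <nninteger>
```

Modifier names are keywords only in front of `@`. Positions start at zero and must lie within the operand's expansion. The operand of `inv` may not contain an opaque gate. In a register-wide statement, a modifier applies to each instance separately.

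## Appendix B: Compilation

### B.1 Words

Write $u\sim v$ if R1 alone connects $u$ and $v$. Write $w|_A$ for the subsequence of $w$ on a set $A$ of sites or positions.

An ideal $I$ contains an initial run of the letters on each site $a$, so it is specified by its counts $c_a$. It satisfies $w\sim w|_I\,w|_{I^c}$, and we call $w|_{I^c}$ the *remainder*. A site *opens* a word if its first letter exists and has no dependent letter before it.

The *skeleton* of a word is its sequence of sites. It is *separated* if any two letters on one active site have between them a letter on a different, dependent site. This property is preserved by R1, by reversal, and by taking contiguous factors. A word is *reduced* if its skeleton is separated and no active letter is the identity.

We use three known facts.

**F1** (projection lemma [14]). We have $u\sim v$ if and only if $u|_{\{a,b\}}=v|_{\{a,b\}}$ for all dependent $a,b$, including $a=b$.

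**F2** (normal form theorem [15]). R-equivalent reduced words $u,v$ satisfy $u\sim v$.

**F3** (compressed equality [16]). Equality of strings given by SLPs is decidable in polynomial time. Binary search on prefixes then gives their longest common prefix.

The usual statement of F2 has no inert sites. To include them, give each inert site the group $\mathbb Z$ and each inert letter the value 1, and merge unseparated inert letters. This creates no identity and leaves active letters separated. Apply the usual theorem and undo the merges.

Any word can be reduced using R1 and the forward directions of R2 and R3, none of which raises a cost. By F2, **a reduced word minimizes every cost in its R-equivalence class.**

### B.2 Slicing and emission

A *masked grammar* is a list of nodes. Each node $X$ has formal wires and a body consisting of at most $s$ letters and at most two references. It generates a word $w(X)$, whose set of sites we denote by $\operatorname{al}(X)$.

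A reference $(Y,\sigma,A)$ consists of an earlier node $Y$, an injective renaming $\sigma$ of its wires, and a mask $A\subseteq\operatorname{al}(Y)$. It contributes $\sigma(w(Y)|_A)$. We require $A$ to be *closed*: no site of $A$ is dependent on a site of $\operatorname{al}(Y)\setminus A$. Equivalently, $A$ is a union of connected components of the dependence graph on $\operatorname{al}(Y)$.

The *height* of a node is the number of nodes in its longest chain of references. With every node we keep a mirror node for $w(X)^{-1}$. It has the reversed body, with active letters inverted and references mirrored. This doubles the grammar's size.

**Lemma 1.** *In time polynomial in $s$ and the grammar size, we can convert between a position of $w(X)$ and its description as the $t$-th letter on a site. We can also build an ordinary SLP for $w(X)|_{\{a,b\}}$.*

*Proof.* Compute bottom-up the number of letters on each site in each node. These numbers have polynomially many bits. Conversion is a descent from $X$ that carries the current renaming and the set of sites surviving the masks so far.

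For the projection, use a nonterminal $(Y,a',b')$ for each node $Y$ and each pair of entries that are sites of $Y$ or a blank. It generates the letters of $w(Y)$ on those sites, each recorded as a group element tagged "first" or "second". Across a reference, replace each entry by its preimage under $\sigma$, or by a blank if it has no preimage in the mask. There are at most $(s+1)^2$ nonterminals per node. ∎

**Lemma 2.** *Given counts $k_a$ between zero and the number of letters on $a$, we can compute in polynomial time the smallest ideal with $c\ge k$ and the largest ideal with $c\le k$. Only projections onto pairs of sites are needed.*

*Proof.* Start with $c=k$. In each round, for all dependent $a\ne b$ with $c_a>0$, raise $c_b$ to at least the number of $b$ letters before the $c_a$-th $a$ letter. Every increase is forced.

In the smallest ideal, list the last included letter on each site from right to left. By minimality, each is either required by $k$ or precedes the last included letter of a different, dependent site. In the second case, one round determines its count from that site's count. By induction, the $t$-th entry is correct after $t$ rounds, so $s$ rounds suffice.

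For the largest ideal, apply the same procedure to complements in the reversed word. ∎

**Lemma 3 (slicing).** *Let $X$ have height $h$, and let $I$ be an ideal of $w(X)$. In polynomial time we can add $O(sh)$ nodes that include nodes for $w(X)|_I$ and $w(X)|_{I^c}$. All masks remain closed, and the new nodes have height at most $h$.*

*Proof.* Consider the derivation tree of $X$, without constructing it. A vertex $t$ labelled $Y$ contributes a contiguous block of $w(X)$. This block is a renamed copy of $w(Y)|_{A_t}$, where $A_t\subseteq\operatorname{al}(Y)$ is the set of sites surviving all masks above $t$.

Each $A_t$ is closed. This is clear at the root. A child $t'$ reached through $(Z,\sigma,A)$ has $A_{t'}=A\cap\sigma^{-1}(A_t)$. Suppose $a\in A_{t'}$, and $b\in\operatorname{al}(Z)$ is dependent on $a$. Then $b\in A$, because $A$ is closed. So $\sigma b$ lies in $\operatorname{al}(Y)$ and is dependent on $\sigma a\in A_t$. Hence $\sigma b\in A_t$ and $b\in A_{t'}$.

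Mark the last position of $I$ on each site that meets $I$. Call a vertex *cut* if it is the root or its block contains a mark. There are at most $sh+1$ cut vertices, and the descents of Lemma 1 find them.

Suppose the block of an uncut vertex $t$ contains a position in $I$ on site $a$ and a position outside $I$ on site $b$. The mark on $a$ must lie to the right of the block, and hence after that $b$ letter. Since $I$ is an ideal, $a$ and $b$ are independent, and in particular distinct.

Thus $A_t$ splits into sets $P_t$ and $Q_t$, whose letters in this block lie entirely inside and entirely outside $I$, respectively. There is no dependence between them. Since $A_t$ is closed, so are $P_t$ and $Q_t$. A site of $A_t$ belongs to $P_t$ exactly when its renamed copy has a mark to the right of the block.

Now make an inside copy of the node at each cut vertex. It keeps the body letters that survive the masks and lie in $I$. For a cut child it refers to that child's inside copy, with full mask. For an uncut child $t'$ it refers to the old node, with mask $P_{t'}$. Make outside copies in the same way, using $I^c$ and $Q_{t'}$. The two copies of the root generate the required words. No body or chain of references has become longer. ∎

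**Lemma 4 (emission).** *A masked grammar with $m$ nodes can be converted in polynomial time to ordinary subroutines with $O(sm)$ statements, preserving each word up to $\sim$.*

*Proof.* Define a subroutine $X_C$ for each node $X$ and each component $C$ of $\operatorname{al}(X)$. It keeps the body letters on sites in $C$. It replaces a reference $(Y,\sigma,A)$ by calls to those $Y_D$ with $D\subseteq A$ and $\sigma D\subseteq C$.

The mask $A$ is a union of components $D$, and distinct components are independent. Each $\sigma D$ is connected, so it lies in exactly one $C$. By induction, $X_C$ expands to $w(X)|_C$ up to $\sim$. Calling all the $X_C$ gives $w(X)$ up to $\sim$. Together their bodies contain at most $s$ letters and $2s$ calls. ∎

To obtain legal Open QASM 2.0, inline each call that contains a `measure`, `reset`, or `if`, and discard unused definitions. Each of these at most $L$ source statements occurs once in the expansion. At height $h$, we therefore inline at most $Lh$ calls and add $O(sLh)$ statements.

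**Proof of Theorem 1.** Break bodies into pairs, implement `pow` by repeated squaring, and implement `inv` by mirrors. This takes $O(L)$ nodes. Implement each `head` or `tail` by Lemmas 1–3. Slicing does not increase height, so all heights are $O(L)$ and each slice adds $O(sL)$ nodes. Apply Lemma 4 to the resulting $O(sL^2)$ nodes. ∎

### B.3 Matching and joining

**Lemma 5 (matching).** *Let $x,y$ be words given by masked grammars, and let $k_a\in\mathbb N\cup\{\infty\}$ be thresholds. In polynomial time we can find counts $c\le k$ that define ideals of both words with $\sim$-equivalent skeletons, such that $c_a=k_a$ for every site $a$ that opens both remainders.*

*Proof.* Call $c\le k$ *admissible* if it defines ideals of both words with equivalent skeletons. For each dependent pair $\{a,b\}$, including $a=b$, compute the longest common prefix of the two projected skeletons, using Lemma 1 and F3. Let $k'_a$ be the minimum of $k_a$ and the numbers of $a$ letters in the prefixes for pairs containing $a$. By F1, every admissible $c$ satisfies $c\le k'$.

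Conversely, take an ideal of $x$ with $c\le k'$. It meets each dependent-pair projection in a prefix no longer than the common prefix. The same counts therefore select the same prefix in each projection of $y$. So they define an ideal of $y$, and $c$ is admissible by F1.

Lemma 2 thus finds the largest admissible $c$. If a site $a$ opened both remainders with $c_a<k_a$, we could increase $c_a$ by one. ∎

**Lemma 6 (joining).** *Let $x',y'$ be separated skeletons, and let $M$ be the set of active sites that open both. Delete the first letter on each site of $M$ to obtain $x'',y''$. Then $\operatorname{rev}(x'')\,M\,y''$ is separated, with $M$ listed in any order.*

*Proof.* The sites of $M$ are pairwise independent, and $x'\sim Mx''$ and $y'\sim My''$. So $\operatorname{rev}(x'')M$ and $My''$ are separated.

Any violation must therefore consist of two letters on an active site $a$, one in $\operatorname{rev}(x'')$ and one in $y''$, with only letters independent of $a$ between them. Then $a$ is independent of every site in $M$, so $a\notin M$. But $a$ also opens both $Mx''$ and $My''$, so $a\in M$, a contradiction. ∎

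We can compute $M$ by Lemma 2, since $a$ opens a remainder exactly when increasing $c_a$ by one gives an ideal.

**Proof of Theorem 2.** Remove any slices by Theorem 1. We then have a grammar with $m$ nodes and full masks, in which each body is empty, one letter, or two references. Here $m$ is polynomial in $L$, and $m=O(L)$ if the source has no slices.

We construct bottom-up, for each node $X$, a node $\hat X$ whose word is reduced and R-equivalent to $w(X)$. A single letter is kept unless it is the identity.

For two references, let $u,v$ be the renamed reduced words of the children. Set $x=u^{-1}$ and $y=v$. For an active site $a$, let $k_a$ be the length of the longest common prefix of the sequences of group elements on $a$ in $x$ and $y$. For an inert site, set $k_a=0$.

Lemma 5 gives $x\sim px'$ and $y\sim py'$ with the same word $p$, which contains no inert letter. Hence $uv=x^{-1}y$ is R-equivalent to $(x')^{-1}y'$. Define $M,x'',y''$ as in Lemma 6. For $a\in M$, the first elements $g_a$ and $h_a$ on $a$ in $x'$ and $y'$ differ, because $c_a=k_a$. Therefore

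$$(x'')^{-1}\ \prod_{a\in M}(a,\,g_a^{-1}h_a)\ \ y''\tag{1}$$

is R-equivalent to $uv$, and it is reduced by Lemma 6.

The left part of (1) is an ideal of $u$, and the right part is the remainder of an ideal of $v$. So $\hat X$ requires two applications of Lemma 3 and one new node. Its height is at most one more than the larger height of the reduced children. All heights are therefore at most $m$, and the entire construction has $O(sm^2)$ nodes.

Only $O(sm)$ group elements arise, each an input element or a product of earlier elements and their inverses. Effectiveness decides all equalities among them, so F3 is applied over an explicit finite alphabet. Each step thus takes polynomial time. Lemma 4 prints $O(s^2m^2)$ statements, and Section B.1 gives optimality.

To compare two gates, reduce both and compare their projections, using F1–F3. ∎

### B.4 The built-in basis

Use a site $Z_{jl}$ for CZ on the unordered pair $\{j,l\}$. Use sites $D_j$ and $N_j$ for the diagonal and non-diagonal one-qubit gates on qubit $j$. Among distinct active sites, the only dependencies are those of $N_j$ with $D_j$ and with each $Z_{jl}$. Every exchange of independent letters is then an instance of C2 or C3.

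The gates on $N_j$ do not form a group, but Lemmas 1–6 do not require one. The *core* of a word is its skeleton with all $D$ letters erased. A word is *tight* if its core is separated.

Let $\rho(g)\in SO(3)$ be the Bloch rotation of $g^{-1}$, so that $\rho$ is multiplicative in time order. Let $\mathbf z$ be the north pole. Then $g$ is diagonal exactly when $\rho(g)\mathbf z=\mathbf z$. The *axis* of qubit $j$ at a point in a word is $\rho(f)\mathbf z$, where $f$ is the product of all earlier $D_j$ and $N_j$ letters. It changes at every $N_j$ letter and nowhere else.

**Lemma 7.** *A tight word has the fewest CZ gates in its C-equivalence class.*

*Proof.* Label each CZ by its two qubits together with their current axes. Regard each label as a new active site with group $\mathbb Z_2$. Declare two distinct labels independent when they assign the same axis to every qubit they share. Inert letters keep their sites and their dependence rule. Let $\Phi(w)$ be the resulting word of labels and inert letters.

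Rule C1 and the permitted moves of one-qubit gates leave $\Phi$ unchanged. The other exchanges act on $\Phi$ by R1, and C4 acts by R2 and R3. So C-equivalent words have R-equivalent images. By Section B.1, it suffices to show that $\Phi(w)$ is reduced when $w$ is tight.

Take two CZ gates on $\{j,l\}$ with the same label. If an inert letter on $j$ or $l$ lies between them, it separates them in $\Phi(w)$. Otherwise, tightness puts an $N$ letter between them, say on $j$. The axis of $j$ leaves its value and returns to it, so at least two $N_j$ letters lie between the gates. By tightness, the first two are separated by a CZ on $j$. That CZ has a different axis on $j$, so its label is distinct from, and dependent on, the given label. ∎

**Proof of Theorem 3.** Follow the proof of Theorem 2, maintaining tight words. For tight $u,v$, again set $x=u^{-1}$ and $y=v$.

Apply Lemma 5 to the cores, which is possible because its proof uses only pair projections. Use threshold $\infty$ on the $Z$ sites and $0$ on the inert sites. For $N_j$, list the axes of $j$ after successive $N_j$ letters in each word, and use the length of the longest common prefix of the two lists. We show below how to compute it.

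Let $M$ be the set of active sites opening both core remainders. It contains only $N$ sites, since $c_a=k_a$ on $M$. Enlarge both matched parts by the next letter on each site of $M$, and then by every $D_j$ letter that precedes an included $N_j$ letter. This gives ideals $J$ of $x$ and $K$ of $y$, because every site dependent on $D_j$ is also dependent on $N_j$.

Let $f_j$ and $f'_j$ be the products of the one-qubit letters on $j$ in $x|_J$ and $y|_K$. Put $e_j=f_j^{-1}f'_j$. We claim that $(x|_J)^{-1}y|_K$ is C-equivalent to $\prod_j e_j$.

To see this, arrange both ideals in the same core order with $M$ last, and move the $D_j$ letters up to the next $N_j$ letter. Work outward from the middle of $(x|_J)^{-1}y|_K$, where we keep a layer of one-qubit gates. A pair of $N$ letters, with their $D$ letters, fuses into this layer by C1. Until $M$ is reached the axes agree, so the layer stays diagonal. A pair of CZ gates therefore passes through it and cancels by C3 and C4. This proves the claim.

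Moreover, $e_j$ is non-diagonal exactly when $N_j\in M$, by the choice of thresholds. Hence

$$(x|_{J^c})^{-1}\ \prod_j e_j\ \ y|_{K^c}\tag{2}$$

is C-equivalent to $uv$, and it is tight by Lemma 6. The bounds on nodes and heights are as before. Lemma 1, applied to $\{N_j,D_j\}$, gives an SLP for $e_j$ over earlier one-qubit letters. We keep these definitions in one shared SLP, which grows by a polynomial amount at each step.

It remains to compare lists of axes. This also tests whether an input gate is diagonal. For a one-qubit word $w$ with $\nu(w)$ non-diagonal letters and successive axes $\mathbf p_1,\dots,\mathbf p_{\nu(w)}$, put

$$F_w(\tau)=\sum_t\tau^t\,\mathbf p_t,\qquad\text{so that}\qquad F_{ww'}=F_w+\tau^{\nu(w)}\rho(w)F_{w'}.\tag{3}$$

The recursion gives a polynomial-size arithmetic circuit for $F$ on any prefix of a compressed word. Two lists of axes agree exactly when their polynomials agree. Binary search therefore finds each threshold with polynomially many identity tests.

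Let $d$ be a common denominator of the rational parts of the angles. The constants in these circuits lie in $\mathbb Z[\frac12,\zeta,\xi^{\pm1}]$, where $\zeta=e^{i\pi/(2q)}$ and $\xi=e^{i/d}$. By Lindemann's theorem $\xi$ is transcendental, so we may treat it as a second indeterminate. Compute powers by repeated squaring. Expand in the power basis of $\mathbb Z[\zeta]$, which has at most $2q$ elements, and carry denominators separately.

Each test now reduces to $O(q)$ identity tests for integer arithmetic circuits of size polynomial in $L$ and $q$. Such tests can be done in randomized polynomial time [17,18]. Repetition and a union bound make all of them correct with probability at least $1-\epsilon$.

Finally, apply Lemma 4. Print the shared SLP as one-qubit gate definitions, using $U(\theta,\phi,\lambda)^{-1}=U(-\theta,-\lambda,-\phi)$. Print each CZ with one CNOT. Lemma 7 gives optimality. ∎
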